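\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\N}{{\bf N}}
\newcommand{\Hn}{{\cal H}_n}
\newcommand{\En}{{\cal E}_n}
\newcommand{\A}{{\cal A}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\ole}{\preceq}
\newcommand{\oge}{\succeq}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\large ON APPROXIMATION BY HARMONIC POLYNOMIALS IN SPACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We determine the order of best approximation by harmonic polynomials on compact sets in $\R^N$, $N\ge3$, whose complement satisfies the cone condition with aperture $\la\pi$. In the uniform and Sobolev norms, a function of smoothness $s$ is approximated at the rate $n^{-\la s}$, and this rate cannot be improved. For convex and for smooth domains $\la=1$. This answers a question left open by Moiola, Hiptmair, and Perugia. On smooth domains we also characterize the H\"older classes of harmonic functions by their best approximations.

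\section{Introduction and main results}

Let $K\subset\R^N$, $N\ge3$, be a nonempty compact set such that $K^c:=\R^N\setminus K$ is connected. For $n\in\N:=\{1,2,\ldots\}$, let $\Hn$ be the space of harmonic polynomials of degree at most $n$ with complex coefficients. Put
$$
E_n(f,K):=\inf_{P\in\Hn}\|f-P\|_K,\qquad \|f\|_K:=\sup_{x\in K}|f(x)|.
$$
If $f$ is harmonic in a neighborhood of $K$, then $E_n(f,K)$ decays geometrically; see Bagby and Levenberg \cite{baglev}. For functions that are continuous on $K$ and harmonic in its interior, Andrievskii \cite{and93} obtained an estimate of Jackson type when $K^c$ is a John domain. Bagby, Bos, and Levenberg \cite{bbl} treated other elliptic equations. These estimates contain an unspecified positive power of $1/n$. Our aim is to find this power. In the plane it can be read off from the exterior conformal mapping (see \cite{dzj}, \cite{andbla}), which has no counterpart in space.

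We first describe the sets to be considered. For $y\in\R^N$ and a unit vector $e$, let
$$
w_{y,e}(x):=a+ib,\qquad a:=(x-y)\cdot e,\quad b:=|x-y-ae|.
$$
If $S\subset\C$ is symmetric about the real axis, then $S[y,e]:=\{x:w_{y,e}(x)\in S\}$ is the body obtained by rotating $S$ about the line $y+\R e$. For $\la,\ve,r\in(0,1]$, set $\ga:=\cot(\la\pi/2)$ and
\begin{equation}\label{1.1}
G:=\{t=a+ib:\ a>\ga|b|+|b|^{1+\ve},\ |t|<r\}.
\end{equation}
Thus $G[y,e]$ is a truncated, slightly curved cone with vertex $y$ and aperture $\la\pi$. We write $K\in\A_\la$ if there are $\ve$ and $r$ such that every $y\in K^c$ admits a direction $e$ with $G[y,e]\subset K^c$.

The class $\A_\la$ contains the sets whose complement satisfies the usual cone condition with aperture $\la\pi$. An example is the closure of a bounded domain whose boundary is locally a graph with Lipschitz constant at most $\ga$. If $K$ lies in a ball of radius $R$ and is star-shaped with respect to the concentric ball of radius $R_1$, one may take $\la=\frac2\pi\arcsin(R_1/R)$. The class $\A_1$ contains all convex compact sets. Owing to the term $|b|^{1+\ve}$, it also contains the closures of bounded domains with $C^{1,\beta}$ boundary, $\beta>0$. The complement is assumed connected throughout.

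\begin{thm}\label{th1}
Let $K\in\A_\la$, and let $\om$ be a concave increasing function on $[0,\infty)$ with $\om(0+)=\om(0)=0$. If $f$ is harmonic in the interior of $K$ and
\begin{equation}\label{1.2}
|f(x)-f(x')|\le\om(|x-x'|),\quad x,x'\in K,
\end{equation}
then
$$
E_n(f,K)\le c\,\om(n^{-\la}),\quad n\in\N,\quad c=c(K,\la).
$$
\end{thm}

For a bounded Lipschitz domain $\Om$, denote by $\|\cdot\|_{s,p}$ the norm of $W^{s,p}(\Om)$. When $s$ is not an integer, this is the Sobolev--Slobodeckij space, and $W^{s,\infty}(\Om)=C^s(\ov\Om)$. Put
$$
E_n(u)_{j,p}:=\inf_{P\in\Hn}\|u-P\|_{j,p}.
$$

\begin{thm}\label{th2}
Let $\Om$ be a bounded Lipschitz domain with $\ov\Om\in\A_\la$. Let $1\le p\le\infty$, let $j\ge0$ be an integer, and let $s>j$. Then every harmonic function $u\in W^{s,p}(\Om)$ satisfies
\begin{equation}\label{1.3}
E_n(u)_{j,p}\le c\,n^{-\la(s-j)}\|u\|_{s,p},\quad n\in\N,\quad c=c(\Om,\la,s,p).
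\end{equation}
\end{thm}

Inequalities of this form, with $p=2$, underlie the convergence theory of Trefftz finite element methods. For star-shaped plane domains, Melenk \cite{mel} proved (\ref{1.3}) with $n/\log n$ in place of $n$. Moiola, Hiptmair, and Perugia \cite{mhp2} proved it for star-shaped domains in higher dimensions, with $\la$ replaced by a positive number that depends on the shape of $\Om$ and is not identified by their argument. Finding this number was left as an open problem, even for convex domains in $\R^3$; see also \cite{moi}, \cite{hmp}. Theorem \ref{th2} shows that the planar exponent is valid in every dimension, with no logarithm and without star-shapedness.

The question in \cite{mhp2} was motivated by the Helmholtz equation $\Delta u+\kappa^2u=0$, $\kappa>0$. Let $\Om\subset\R^3$ be star-shaped with respect to a ball centered at the origin. By \cite{mhp1}, the Vekua operator maps the harmonic functions in $\Om$ bijectively onto the solutions of this equation, and both it and its inverse are bounded in each norm $\|\cdot\|_{l,2}$, $l=0,1,\ldots$. It maps $\Hn$ onto the span ${\cal W}_n$ of the functions $j_l(\kappa|x|)Y_l(x/|x|)$, $l\le n$, where $j_l$ is the spherical Bessel function and $Y_l$ is a spherical harmonic of degree $l$. Hence Theorem \ref{th2} has the following consequence.

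\begin{cor}
Let $\Om\subset\R^3$ be as above with $\ov\Om\in\A_\la$, and let $0\le j<s$ be integers. Every solution $u\in W^{s,2}(\Om)$ of the Helmholtz equation satisfies
$$
\inf_{Q\in{\cal W}_n}\|u-Q\|_{j,2}\le c\,n^{-\la(s-j)}\|u\|_{s,2},\quad c=c(\Om,\la,s,\kappa).
$$
\end{cor}

For functions harmonic near $K$, the next result shows how the rate depends on the width of the neighborhood. Estimates of this kind for star-shaped plane domains were given in \cite{hmps}. Let $d(x,S)$ be the distance from $x$ to a set $S$, and let $K^\rho:=\{x:d(x,K)<\rho\}$.

\begin{thm}\label{th3}
Let $K\in\A_\la$ and $0<\rho\le1$. If $u$ is harmonic in $K^\rho$ and $|u|\le1$ there, then
$$
E_n(u,K)\le c_1\exp(-c_2n\rho^{1/\la}),\quad n\in\N,
$$
where $c_1,c_2>0$ depend only on $K$ and $\la$.
\end{thm}

All three theorems are sharp. For $0<\la<1$ and a unit vector $e$, let $\Sigma_\la$ be the union of the closed balls of radius $\sqrt{1+\ga^2}$ centered at the points $-e+\ga\theta$, where $\theta\perp e$ and $|\theta|=1$. This body is star-shaped with respect to a ball. Its boundary is smooth except at the conical points $0$ and $-2e$, near which it is a graph with Lipschitz constant $\ga$. Hence $\Sigma_\la\in\A_\la$.

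\begin{thm}\label{th4}
Let $K=\ov\Om$, where either $\la=1$ and $\Om$ is any bounded Lipschitz domain with $K\in\A_1$, or $0<\la<1$ and $K=\Sigma_\la$. Fix $j,s,p,\om$ as above. There are constants $c,c',\rho_0>0$ such that for every $n\in\N$ and $0<\rho\le\rho_0$ one can find nonzero functions $f_1,f_2,f_3$, satisfying the hypotheses of Theorems \ref{th1}, \ref{th2}, \ref{th3} respectively, with
$$
E_n(f_1,K)\ge c\,\om(n^{-\la}),\qquad E_n(f_2)_{j,p}\ge c\,n^{-\la(s-j)}\|f_2\|_{s,p},
$$
$$
E_n(f_3,K)\ge c\exp(-c'n\rho^{1/\la}).
$$
\end{thm}

Thus the exponent is exact for each convex domain and each smooth domain. For $\la<1$ it is exact for the class $\A_\la$; we do not claim that it is optimal for every individual set in this class. On smooth domains the direct theorem has a converse.

\begin{thm}\label{th5}
Let $\Om$ be a bounded domain with $C^{1,\beta}$ boundary, $\beta>0$, such that $K=\ov\Om$ has connected complement. Let $s>0$ be a noninteger and $f\in C(K)$. Then $E_n(f,K)=O(n^{-s})$ if and only if $f$ is harmonic in $\Om$ and $f\in C^s(K)$.
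\end{thm}

Our method comes from Andrievskii's work on Chebyshev polynomials \cite[Section 2 and Lemma 1]{and17}. There the Cauchy kernel in an integral representation is replaced by its difference with a Dzjadyk polynomial kernel. The difference decays like an arbitrarily high power of the distance from the pole, which removes logarithmic losses. As in that paper, the local estimate is combined with a Walsh-type theorem for distant poles. We construct kernels with the same decay for the Newtonian potential. The substitute for the conformal mapping is the following device: the pole moves along the {\it complexified axis} of an exterior cone, where the singularities of the kernel form a planar section of that cone.

Several other ingredients are borrowed. Moving poles away from $K$ goes back to Runge, and kernel approximation in space was used in \cite{and93}. Complex continuation of harmonic functions is classical \cite{ava}, and Lemma \ref{lem1} is a version of the theorem of \cite{baglev}. Smoothing an extension and representing it as a potential is the method of Mergelyan and Dyn'kin (see \cite{dyn}).

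The letters $c,c_1,\ldots$ stand for positive constants, numbered anew in each section. They may depend on $N$, the sets, and the fixed exponents, but not on $n$, $\de$, the variable points, or the function being approximated. The relation $A\ole B$ means $A\le cB$, and $A\asymp B$ means $A\ole B\ole A$. Open balls in $\R^N$ and open disks in $\C$ are denoted by $B(x,r)$ and $D(t,r)$.

\section{The basic polynomial kernels}

Let $\Ga(x):=\varkappa_N|x|^{2-N}$ be the fundamental solution of the Laplace equation, so that $\Delta\Ga$ is the unit mass at the origin. For $z\in\C^N$ write $z\cdot z:=\sum z_l^2$. We have
$$
D^\al\Ga(z)=q_\al(z)\,(z\cdot z)^{1-N/2-|\al|},
$$
where $q_\al$ is a homogeneous polynomial of degree $|\al|$. This formula also defines $D^\al\Ga(z)$ for complex $z$, once a branch of $(z\cdot z)^{1/2}$ is chosen.

Let $w=w_{y,e}(x)$, so that $|w|=|x-y|$. The basic identity is
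\begin{equation}\label{2.1}
(x-y-te)\cdot(x-y-te)=(t-w)(t-\ov w),\quad t\in\C.
\end{equation}
Hence $t\mapsto D^\al\Ga(x-y-te)$ continues holomorphically from the real axis to any domain that is star-shaped about a real point and omits $w$ and $\ov w$. We always use this continuation.

Let $\eta:=\min(|t-w|,|t-\ov w|)$ and $X:=|w|+|t|+\de$, where $\de>0$. By (\ref{2.1}), $|D^\al\Ga(x-y-te)|\ole X^{|\al|}\eta^{2-N-2|\al|}$. If $\eta\oge\de$, then $X\le\eta+2|t|+\de\ole\eta(1+|t|/\de)$. Therefore
\begin{equation}\label{2.2}
|D^\al\Ga(x-y-te)|\ole\frac{(1+|t|/\de)^{N-2+2|\al|}}{(|x-y|+\de)^{N-2+|\al|}}\qquad\mbox{if }\eta\oge\de .
\end{equation}

For the rest of this section fix $K\in\A_\la$, integers $m\ge0$ and $k\ge1$, and $R>0$. We identify a function $f$, smooth near $K$, with the array $(D^\al f|_K)_{|\al|\le m}$. Arrays of continuous functions on $K$ form a Banach space ${\cal J}$ with the norm $\max_{|\al|\le m}\|D^\al f\|_K$. For $|y|\le R$ and $0<\de\le1$ we also use the equivalent norm
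\begin{equation}\label{2.3}
[f]_{y,\de}:=\max_{|\al|\le m}\ \sup_{x\in K}\,(|x-y|+\de)^{N-2+k+|\al|}|D^\al f(x)|,
\end{equation}
and we put
$$
\En(f):=\inf_{P\in\Hn}[f-P]_{y,\de}.
$$
Note that $[f]_{y,\de}\ole\|f\|_{\cal J}$, uniformly in $y$ and $\de$.

If $F$ is a holomorphic function with values in ${\cal J}$, then the logarithm of the distance from $F$ to $\Hn$, in either norm, is plurisubharmonic or identically $-\infty$. Indeed, the distance is continuous, and by the Hahn--Banach theorem it is the supremum of $|L(F)|$ over the functionals $L$ of norm at most one that vanish on $\Hn$.

We begin with poles that stay away from $K$.

\begin{lem}\label{lem1}
Let $Y\subset K^c$ be compact. For $y'\in Y$ and $|\al|\le k$,
$$
\inf_{P\in\Hn}\|D^\al\Ga(\cdot-y')-P\|_{\cal J}\le c_1e^{-c_2n},\quad n\in\N,
$$
where $c_1$ and $c_2$ may depend on $Y$.
\end{lem}
{\bf Proof.}
The set $Z:=\{\z\in\C^N:|\Im\z|<d(\Re\z,K)\}$ is open, and it is connected because $K^c$ is. For $\z\in Z$ and $x$ near $K$, the number $(x-\z)\cdot(x-\z)$ has positive real part. So $\Ga(\cdot-\z)$, defined by the principal branch, is harmonic near $K$ and depends holomorphically on $\z$. The functions
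$$
v_n(\z):=\frac1n\log\inf_{P\in\Hn}\|\Ga(\cdot-\z)-P\|_{\cal J}
$$
are bounded above by $O(1/n)$ on compact subsets of $Z$. Hence the upper regularization $v$ of $\limsup v_n$ is nonpositive, and it is plurisubharmonic or identically $-\infty$ (see \cite[Section 2.6]{kli}).

Let $K\subset B(0,R_0)$. If $|\Re\z|>4R_0$ and $|\Im\z|<R_0$, then $\Ga(\cdot-\z)$ is harmonic and uniformly bounded in $B(0,2R_0)$. Its expansion in homogeneous harmonic polynomials then converges geometrically in ${\cal J}$, uniformly in $\z$. Thus $v<0$ at such points, and by the maximum principle $v<0$ throughout $Z$.

By upper semicontinuity and Hartogs' lemma, $v_n\le-c_2$ on a compact neighborhood of $Y$ in $Z$ for all large $n$. Cauchy's estimates in $\z$, applied in the quotient space ${\cal J}/\Hn$, finish the proof.
\hfill$\Box$

\medskip
Let $G$ be the domain (\ref{1.1}) associated with $K$. It is convex. Put $G_1:=G\cap D(0,r/4)$ and $J:=[r/16,r/8]$. Let $H$ be the harmonic measure of $J$ in $G_1\setminus J$, with $H:=1$ on $J$.

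\begin{lem}\label{lem2}
For $0<t\le r/8$ we have $H(t)\oge t^{1/\la}$.
\end{lem}
{\bf Proof.}
Consider the harmonic function $\phi(t):=\Re(t^{1/\la}+t^{1/\la+\ve/2})$ in $G$. If $t=\rho e^{i\theta}$, $\theta>0$, lies on the curve $a=\ga b+b^{1+\ve}$, then $0<\sin(\la\pi/2-\theta)\le\rho^\ve$. Thus $\theta=\la\pi/2+O(\rho^\ve)$, and
$$
\phi(t)=\rho^{1/\la}\left(O(\rho^\ve)-\rho^{\ve/2}\Big(\sin\frac{\ve\la\pi}{4}+o(1)\Big)\right),\quad\rho\to0.
$$
By this and symmetry, there is $\rho_1<r/16$ such that $\phi(t)<0$ for $t\in\partial G$ with $0<|t|\le\rho_1$.

The set $\{t\in\ov G:|t|=\rho_1,\ \phi(t)\ge0\}$ is therefore a compact subset of $G_1\setminus J$, where $H>0$. Hence $H\ge c\phi$ on the boundary of $G\cap D(0,\rho_1)$, and so in this domain. This proves the lemma for $t\le\rho_1$. On $[\rho_1,r/8]$ the function $H$ is bounded below.
\hfill$\Box$

\medskip
Fix a radial function $\vp\in C_0^\infty(B(0,1))$ with integral one and with vanishing moments of orders $1,\ldots,m$. Let $\vp_\de:=\de^{-N}\vp(\cdot/\de)$ and $\Ga_\de:=\Ga*\vp_\de$. By the mean value property and scaling,
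\begin{equation}\label{2.4}
\Ga_\de(x)=\Ga(x)\ \mbox{ for }|x|\ge\de,\qquad |D^\al\Ga_\de(x)|\ole(|x|+\de)^{2-N-|\al|}.
\end{equation}
Let $M:=5\ga+16$. The next lemma is our analogue of the estimate for Dzjadyk's kernel used in \cite{and17}.

\begin{lem}\label{lem3}
There is $\de_0\in(0,1]$ with the following property. Let $|y|\le R$, $0<\de\le\de_0$, $n\in\N$, and $A:=n\de^{1/\la}\ge1$.

{\rm(a)} If $d(y,K^c)\le2\de$, then $\En(\Ga_\de(\cdot-y))\ole\de^k$.

{\rm(b)} If $d(y,K)\ge8M\de$, then $\En(\Ga_\de(\cdot-y))\ole\de^ke^{-cA}$.
\end{lem}
{\bf Proof.}
In both cases there is $y_0\in K^c$ with $|y-y_0|\le3\de$. Choose $e$ with $G[y_0,e]\subset K^c$, and set
$$
W:=\{w_{y,e}(x),\ \ov{w_{y,e}(x)}:\ x\in K\}.
$$
For $x\in K$ we have $w_{y_0,e}(x)\notin G$ and $|w_{y,e}(x)-w_{y_0,e}(x)|\le3\de$. So every point of $W$ lies within $3\de$ of $\C\setminus G$.

The function $\ga b+b^{1+\ve}$ has Lipschitz constant at most $\ga+2$ on $[0,1]$. Hence, if $\de_0$ is small, $D(t+M\de,5\de)\subset G$ for all $t\in\ov{G_1}$. Consequently
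\begin{equation}\label{2.5}
d(t+M\de,W)\ge2\de,\quad t\in\ov{G_1}.
\end{equation}
For real $t$ we have $d(t,W)=d(y+te,K)$. Since $J$ is a compact subset of $G$, for small $\de_0$ the points $y+(t+M\de)e$, $t\in J$, lie in a compact set $Y\subset K^c$ independent of $y$ and $\de$.

Consider the ${\cal J}$-valued function
$$
F(t):=\frac{\partial^k}{\partial t^k}\,\Ga(\cdot-y-te).
$$
By (\ref{2.1}) and (\ref{2.5}), it is holomorphic in a neighborhood of $M\de+\ov{G_1}$. With $\nu:=N-2+2(k+m)$, inequality (\ref{2.2}) gives
\begin{equation}\label{2.6}
[F(t)]_{y,\de}\ole(1+|t|/\de)^\nu\qquad\mbox{if }d(t,W)\ge\de.
\end{equation}
Since $\Re t\ge0$ on $\ov{G_1}$, we have $|1+t/\de|\asymp1+|t|/\de$ there. Thus the function
$$
v(t):=\log\En(F(t+M\de))-\nu\log|1+t/\de|
$$
is subharmonic near $\ov{G_1}$. By (\ref{2.5}), (\ref{2.6}), and Lemma \ref{lem1},
$$
v\le c_3\ \mbox{ on }\ov{G_1},\qquad v\le c_3-c_2n\ \mbox{ on }J.
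$$
The two-constants theorem \cite[Section 4.3]{ran} yields $v\le c_3-c_2nH$ in $G_1$. By Lemma \ref{lem2}, this means that
\begin{equation}\label{2.7}
\En(F(M\de+\xi\de))\ole(1+\xi)^\nu\exp(-c_4A\xi^{1/\la}),\quad0\le\xi\le\frac{r}{8\de}.
\end{equation}

Now let $f(t):=\Ga_\de(\cdot-y-te)$ for $0\le t\le T:=M\de+r/8$. By (\ref{2.4}) and (\ref{2.5}), $f(t)=\Ga(\cdot-y-te)$ near $K$ when $t\ge M\de$. We apply Lemma \ref{lem1} to the sum in Taylor's formula
$$
f(0)=\sum_{l=0}^{k-1}\frac{(-T)^l}{l!}f^{(l)}(T)+\frac{(-1)^k}{(k-1)!}\int_0^Tt^{k-1}f^{(k)}(t)\,dt
$$
and obtain
\begin{equation}\label{2.8}
\En(f(0))\ole e^{-c_2n}+\int_0^Tt^{k-1}\En(f^{(k)}(t))\,dt.
\end{equation}
Since $n\ge A$ and $n^{-\la}\le\de$, the first term satisfies $e^{-c_2n}\ole\de^ke^{-c_2A/2}$.

For $0\le t\le M\de$, (\ref{2.4}) gives $[f^{(k)}(t)]_{y,\de}\ole1$. Together with (\ref{2.7}), this bounds the integral in (\ref{2.8}) by a constant multiple of
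$$
\de^k+\de^k\int_0^\infty(1+\xi)^{k-1+\nu}\exp(-c_4A\xi^{1/\la})\,d\xi\ole\de^k.
$$
This proves (a).

In case (b), the set $W$ does not meet $D(0,8M\de)$. So $F$ is holomorphic in $D(0,4M\de)$, where $[F]_{y,\de}\ole1$ by (\ref{2.6}). Also $f^{(k)}=F$ on all of $[0,T]$. We may assume $2M\de_0\le r/8$. Then (\ref{2.7}) gives $\En(F)\ole e^{-c_4A}$ on $[2M\de,3M\de]$. The two-constants theorem, applied in $D(0,4M\de)$ slit along this segment, gives $\En(F)\ole e^{-c_5A}$ on $[0,2M\de]$. The integral in (\ref{2.8}) is now at most a constant multiple of
$$
\de^ke^{-c_5A}+\de^k\int_M^\infty(1+\xi)^{k-1+\nu}\exp(-c_4A\xi^{1/\la})\,d\xi\ole\de^ke^{-c_6A},
$$
and (b) follows.
\hfill$\Box$

\medskip
For fixed $n$ and $\de$, the points $y$ allowed in (a) form a compact set, and $[\Ga_\de(\cdot-y)-P]_{y,\de}$ is continuous in $y$ for each $P$. After doubling the constant, finitely many polynomials therefore serve all $y$. So there is a Borel map $y\mapsto P_y\in\Hn$ with finitely many values such that
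\begin{equation}\label{2.9}
\big|D_x^\al\big(\Ga_\de(x-y)-P_y(x)\big)\big|\ole\frac{\de^k}{(|x-y|+\de)^{N-2+k+|\al|}},\quad x\in K,\ |\al|\le m.
\end{equation}
In the same way, in case (b) we obtain (\ref{2.9}) with the additional factor $e^{-cA}$ on the right.

\section{Harmonic polynomials for sets with exterior cones}

We start with a construction common to Theorems \ref{th1} and \ref{th2}. Fix $R$ with $K\subset B(0,R-3)$, and let $\de:=n^{-\la}$. We may assume that $\de$ is small, since for bounded $n$ both theorems hold with a constant polynomial.

Let $U$ be an integrable function supported in $B(0,R-2)$ and harmonic in the interior of $K$. Put
$$
U_1:=U*\vp_\de,\quad U_2:=U_1*\vp_\de,\quad U_3:=U_2*\vp_\de,\quad\mu:=\Delta U_2.
$$
Then $U_2=\Ga*\mu$, and so $U_3=\Ga_\de*\mu$. Moreover,
\begin{equation}\label{3.1}
\mu(y)=0\qquad\mbox{if }B(y,2\de)\subset K\mbox{ or }|y|\ge R.
\end{equation}
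Hence Lemma \ref{lem3}(a) applies wherever $\mu\neq0$, and we can define
$$
P:=\int P_y\,\mu(y)\,dy\in\Hn.
$$
By (\ref{2.9}),
\begin{equation}\label{3.2}
|D^\al(U_3-P)(x)|\ole\de^k\int\frac{|\mu(y)|\,dy}{(|x-y|+\de)^{N-2+k+|\al|}},\quad x\in K,\ |\al|\le m.
\end{equation}

{\bf Proof of Theorem \ref{th1}.}
We may assume that $f$ is real and vanishes at some point of $K$. The function
$$
U_0(x):=\min_{x'\in K}\big(f(x')+\om(|x-x'|)\big)
$$
extends $f$ and satisfies (\ref{1.2}) on $\R^N$. By concavity, $|U_0|\le\om(2R)\ole\om(\de)/\de$ in $B(0,R)$.

Let $U:=\chi U_0$, where $\chi\in C_0^\infty(B(0,R-2))$ is fixed and equals one on $K$. The oscillation of $U$ on any ball of radius $3\de$ is $\ole\om(\de)$. Therefore
$$
|U-U_3|\ole\om(\de),\qquad|\mu|\ole\de^{-2}\om(\de).
$$
Inequality (\ref{3.2}) with $m=0$ and $k=3$ gives $\|U_3-P\|_K\ole\om(\de)$. Hence $\|f-P\|_K\ole\om(\de)$.
\hfill$\Box$

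\medskip
{\bf Proof of Theorem \ref{th2}.}
Let $K:=\ov\Om$, $m:=\lceil s\rceil$, and $k:=m+N+3$. Since $\Om$ is Lipschitz, $u$ has an extension $U$ supported in $B(0,R-2)$ with $\|U\|_{W^{s,p}(\R^N)}\ole\|u\|_{s,p}$ (see \cite[Chapter VI]{ste}, \cite{devsha}). The standard estimates for a mollifier with vanishing moments give
\begin{equation}\label{3.3}
\|U-U_3\|_{j,p}\ole\de^{s-j}\|u\|_{s,p},\qquad\|\nabla^mU_1\|_{L^p(\R^N)}\ole\de^{s-m}\|u\|_{s,p}.
\end{equation}

Let $x\in K$. Using again that $\Om$ is Lipschitz, choose $x^*$ with $|x-x^*|\ole\de$ and $B(x^*,3\de)\subset\Om$. By (\ref{3.1}), $\mu$ vanishes near $x^*$. Taylor's formula then gives
$$
|\mu(y)|\ole|y-x^*|^m\max_{[x^*,y]}|\nabla^m\mu|.
$$
Since $\nabla^m\mu=\nabla^mU_1*\Delta\vp_\de$, it follows that
$$
|\mu(y)|\ole\frac{(|y-x|+\de)^m}{\de^{N+2}}\int_{B(x,|y-x|+c_1\de)}|\nabla^mU_1(z)|\,dz.
$$
We insert this in (\ref{3.2}) and change the order of integration. For $|\al|\le j$ we get
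\begin{align*}
|D^\al(U_3-P)(x)|&\ole\de^{m+1}\int|\nabla^mU_1(z)|\int_{|y-x|\ge|z-x|-c_1\de}\frac{dy}{(|y-x|+\de)^{2N+1+|\al|}}\,dz\\
&\ole\de^{m+1}\int\frac{|\nabla^mU_1(z)|\,dz}{(|z-x|+\de)^{N+1+|\al|}}.
\end{align*}
Young's inequality and (\ref{3.3}) yield
$$
\|D^\al(U_3-P)\|_{L^p(\Om)}\ole\de^{m-|\al|}\|\nabla^mU_1\|_{L^p(\R^N)}\ole\de^{s-j}\|u\|_{s,p}.
$$
Together with the first inequality in (\ref{3.3}), this proves (\ref{1.3}).
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{th3}.}
Take $m=0$, $k=3$, and $\de:=\min(\rho/(24M),\de_0)$, so that $\de\asymp\rho$. If $A=n\de^{1/\la}<1$, the zero polynomial suffices. Let $A\ge1$.

Choose $\chi\in C_0^\infty(K^{2\rho/3})$ equal to one on $K^{\rho/3}$, with $|\nabla^l\chi|\ole\rho^{-l}$ for $l=1,2$. Put $\mu:=\Delta(\chi u)$. By the interior gradient estimate, $|\mu|\ole\rho^{-2}$. On the support of $\mu$ we have $d(y,K)\ge\rho/3\ge8M\de$, so (\ref{2.4}) shows that $u=\Ga*\mu=\Ga_\de*\mu$ on $K$. With the polynomials $P_y$ given by Lemma \ref{lem3}(b), for $x\in K$,
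$$
\Big|u(x)-\int P_y(x)\mu(y)\,dy\Big|\ole\rho^{-2}\de^3e^{-cA}\int\frac{dy}{(|x-y|+\de)^{N+1}}\ole e^{-cA}.
$$
Since $A\asymp n\rho^{1/\la}$, the theorem follows.
\hfill$\Box$

\section{Harmonic polynomials for bodies of revolution}

We now use (\ref{2.1}) inside $K$. Call a compact set $S\subset\C$ a {\it profile of order} $\la$ if it has the following properties:
\begin{itemize}
\item $S$ is symmetric about the real axis, and $0\in\partial S$;
\item $S$ is star-shaped with respect to every point of some disk $D(-\sigma,4\tau)\subset S$, where $\sigma,\tau>0$;
\item the Green function $g_S$ of $\ov\C\setminus S$ with pole at infinity, extended by zero to $S$, satisfies $g_S(t)\ole|t|^{1/\la}$ in $\C$.
\end{itemize}
Fix such a profile and a unit vector $e$, and let $\Sigma:=S[0,e]$ and $w:=w_{0,e}$. For $0<\de\le1/2$ put
$$
S_\de:=(1-\de)S-\sigma\de,\qquad\Sigma^{(\de)}:=\{x:d(x,\Sigma^c)\ge\tau\de\}.
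$$
The star-shapedness of $S$ and the inequality $|w(x)-w(x')|\le|x-x'|$ give
\begin{equation}\label{4.1}
d(t,\C\setminus S)\ge4\tau\de\ \ (t\in S_\de),\qquad d(x,\Sigma^c)\ge d(w(x),\C\setminus S)\ \ (x\in\R^N).
\end{equation}

\begin{lem}\label{lem4}
Let $h$ be harmonic in the interior of $\Sigma$, and let $1\le p\le\infty$. The function $h^*(t):=h(te)$, defined for real $t$ near $-\sigma$, extends holomorphically to a neighborhood of $S_\de$, and
$$
|(h^*)'''(t)|\ole\de^{-3-N/p}(1+|t|/\de)^{N+6}\,\|h\|_{L^p(\Sigma^{(\de)})},\quad t\in S_\de.
$$
\end{lem}
{\bf Proof.}
Choose a smooth function $\chi$, supported in $\Sigma^{(\de)}$, that equals one where $d(x,\Sigma^c)\ge2\tau\de$ and satisfies $|\nabla^l\chi|\ole\de^{-l}$ for $l=1,2$. For real $t$ near $-\sigma$, we integrate by parts in $\chi h=\Ga*\Delta(\chi h)$ and get
\begin{equation}\label{4.2}
h(te)=-\int h(x)\big(2\nabla\chi(x)\cdot\nabla\Ga(x-te)+\Ga(x-te)\Delta\chi(x)\big)\,dx.
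\end{equation}
If $x$ is in the support of $\nabla\chi$, then (\ref{4.1}) shows that $w(x)$ and $\ov{w(x)}$ are at distance at least $2\tau\de$ from $S_\de$. By (\ref{2.1}), the right side of (\ref{4.2}) is therefore holomorphic in the domain $S_\de+D(0,\tau\de)$, which is star-shaped about $-\sigma$. Differentiating three times and using (\ref{2.2}), we find that for $t\in S_\de$,
$$
|(h^*)'''(t)|\ole\frac{(1+|t|/\de)^{N+6}}{\de^2}\int_{\Sigma^{(\de)}}\frac{|h(x)|\,dx}{(|x|+\de)^{N+1}}.
$$
It remains to apply H\"older's inequality.
\hfill$\Box$

\begin{lem}\label{lem5}
Let $\nu>0$ be fixed, and let $q$ be a polynomial of degree at most $n$ in one variable with $|q(t)|\le(1+|t|/\de)^\nu$ on $S_\de$. Then
$$
|q(t)|\ole\exp(c_1n\de^{1/\la}),\quad|t|\le(1+\sigma)\de.
$$
\end{lem}
{\bf Proof.}
Since $D(-\sigma\de,4\tau\de)\subset S$, the set $S_\de$ contains the disk $D(t_0,2\tau\de)$, where $t_0:=-\sigma\de(2-\de)$. Hence $|t-t_0|\asymp|t|+\de$ outside the interior of $S_\de$. The function
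$$
\log|q(t)|-\nu\log\frac{|t-t_0|}{\de}-ng_{S_\de}(t)
$$
is subharmonic in $\C\setminus S_\de$ and tends to $-\infty$ at infinity. Its boundary values are at most $c_2$, so it is at most $c_2$ in $\C\setminus S_\de$. Finally,
$$
g_{S_\de}(t)=g_S\Big(\frac{t+\sigma\de}{1-\de}\Big)\ole\de^{1/\la},\quad|t|\le(1+\sigma)\de,
$$
which gives the assertion.
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{th4}.}
We first check that, after a translation, there are a profile $S$ of order $\la$, a unit vector $e$, and $\de_1\in(0,1/2]$ such that
\begin{equation}\label{4.3}
S[0,e]\subset K,\qquad d(te,K)\ge c_3t\quad(0<t\le\de_1).
\end{equation}

Let $\la=1$. Take a closed ball in $K$ that touches $\partial K$. Place the origin at a point of contact, and let $e$ be the outer normal of the ball there. The corresponding profile is a disk. The origin is a limit of points of $K^c$, so by compactness of the set of directions, $G[0,e']\subset K^c$ for some $e'$. This cone has aperture $\pi$ and misses the ball. Hence $e'=e$, and (\ref{4.3}) follows.

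Let $\la<1$. Then $K=S[0,e]$, where $S$ is the union of the closed disks of radius $\sqrt{1+\ga^2}$ centered at $-1\pm i\ga$. Both disks contain $-1$ in their interior. The map $\z=t/(t+2)$ takes $\ov\C\setminus S$ onto the sector $|\arg\z|<\la\pi/2$, so that
$$
g_S(t)=\log\Big|\frac{1+\z^{1/\la}}{1-\z^{1/\la}}\Big|\ole|t|^{1/\la},\quad t\notin S.
$$
Thus $S$ is a profile of order $\la$. Since $S$ misses the sector $|\arg t|<\la\pi/2$, (\ref{4.3}) holds.

For $0<\de\le\de_1$ let
$$
u_\de(x):=\de^{N+1}(\partial_e^3\Ga)(x-\de e),\qquad\partial_e:=e\cdot\nabla.
$$
By (\ref{4.3}), this function is harmonic in $K^{c_3\de/2}$, and
\begin{equation}\label{4.4}
|D^\al u_\de(x)|\ole\frac{\de^{N+1}}{(|x|+\de)^{N+1+|\al|}},\quad x\in K^{c_3\de/2}.
\end{equation}
Hence
\begin{equation}\label{4.5}
\|u_\de\|_{s,p}\ole\de^{N/p-s},
\end{equation}
directly for integer $s$ and by the interpolation inequality for other $s$. We claim that
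\begin{equation}\label{4.6}
E_n(u_\de)_{j,p}\oge\de^{N/p-j}\exp(-c_1n\de^{1/\la}).
\end{equation}

Indeed, let $P\in\Hn$, and write $\|u_\de-P\|_{j,p}=\eta\,\de^{N/p-j}$. Put $h:=\partial_e^j(u_\de-P)$ and $l:=N+j+4$. For real $t<\de$ we have $\Ga(te-\de e)=\varkappa_N(\de-t)^{2-N}$. Therefore
$$
(h^*)'''(t)=\varkappa\,\de^{N+1}(\de-t)^{-l}-q(t),
$$
where $\varkappa\ne0$ depends only on $N$ and $j$, and $q$ is a polynomial of degree at most $n$. Consider the polynomial
$$
q_1(t):=\de^{-N-1}(\de-t)^l(h^*)'''(t)=\varkappa-\de^{-N-1}(\de-t)^lq(t).
$$
Its degree is at most $n+l$, and Lemma \ref{lem4} gives $|q_1(t)|\ole\eta(1+|t|/\de)^{N+6+l}$ on $S_\de$. By Lemma \ref{lem5},
$$
|\varkappa|=|q_1(\de)|\ole\eta\exp(c_1n\de^{1/\la}),
$$
which proves (\ref{4.6}).

Now take $\de:=\de_1n^{-\la}$. By (\ref{4.5}) and (\ref{4.6}), we may choose $f_2:=u_\de$. By (\ref{4.4}) and the concavity of $\om$,
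$$
|u_\de(x)-u_\de(x')|\ole\min\Big(1,\frac{|x-x'|}{\de}\Big)\le\frac{\om(|x-x'|)}{\om(\de)},\quad x,x'\in K.
$$
So $f_1:=c_4\om(\de)u_\de$ satisfies (\ref{1.2}) for small $c_4$. Inequality (\ref{4.6}) with $j=0$ and $p=\infty$ gives $E_n(f_1,K)\oge\om(\de)\oge\om(n^{-\la})$.

Finally, for $\rho\le\rho_0:=c_3\de_1/2$, take $\de:=2\rho/c_3$ and $f_3:=c_5u_\de$ with $c_5$ small. The required properties follow from (\ref{4.4}) and (\ref{4.6}).
\hfill$\Box$

\medskip
The converse theorem rests on an inequality of Bernstein type. For the ball in $\R^3$ it is due to Szeg\H{o} \cite{sze}.

\begin{lem}\label{lem6}
Let $K$ be as in Theorem \ref{th5}. Then $\|\nabla P\|_K\ole n\|P\|_K$ for $P\in\Hn$.
\end{lem}
{\bf Proof.}
We may assume that $\beta<1$ and $\|P\|_K=1$. The set
$$
S:=\{a+ib:(1+a/\sigma)^2+|b/\sigma|^{1+\beta}\le1\}
$$
is convex and has a $C^{1,\beta}$ boundary. By the Kellogg--Warschawski theorem \cite[Theorem 3.6]{pom}, $g_S(t)\ole|t|$, so $S$ is a profile of order one. On $S$ we have $a\le-\frac12\sigma^{-\beta}|b|^{1+\beta}$. Hence we can fix $\sigma$ so small that $S[x_0,e]\subset K$ for every $x_0\in\partial K$, where $e$ is the outer normal at $x_0$.

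Place $x_0$ at the origin, let $\de:=1/(2n)$, and let $h$ be a first order partial derivative of $P$. The interior estimates for harmonic functions give $|h|\ole\de^{-1}$ on $\Sigma^{(\de)}$. Lemma \ref{lem4} with $p=\infty$ and Lemma \ref{lem5} then show that
$$
|(h^*)'''(t)|\ole\de^{-4},\quad-\sigma\de\le t\le0.
$$
By (\ref{4.1}), $B(-\sigma\de e,4\tau\de)\subset K$. So the interior estimates also give $|(h^*)^{(l)}(-\sigma\de)|\ole\de^{-1-l}$ for $l=0,1,2$. By Taylor's formula, $|h(x_0)|\ole\de^{-1}$. The constants do not depend on $x_0$, and the maximum principle completes the proof.
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{th5}.}
Since $K\in\A_1$, the ``if'' part is Theorem \ref{th2} with $j=0$ and $p=\infty$.

Conversely, let $P_n\in\Hn$ satisfy $\|f-P_n\|_K=O(n^{-s})$. Then $f$ is harmonic in $\Om$, and
$$
f=P_1+\sum_{i\ge0}Q_i,\qquad Q_i:=P_{2^{i+1}}-P_{2^i}.
$$
Let $m:=\lfloor s\rfloor$. Repeated use of Lemma \ref{lem6} gives $\|\nabla^lQ_i\|_K=O(2^{i(l-s)})$ for $l\le m+1$. Hence the series converges on $K$ together with its derivatives up to order $m$. Any two points $x,x'\in K$ can be joined in $K$ by a curve of length $\ole|x-x'|$. Therefore, for $|\al|=m$,
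$$
|D^\al f(x)-D^\al f(x')|\le C_f\sum_{i\ge0}2^{i(m-s)}\min(1,2^i|x-x'|)\le C_f'\,|x-x'|^{s-m},
$$
with constants that depend on $f$ but not on $x$ and $x'$. Thus $f\in C^s(K)$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{and93} V. V. Andrievskii, Uniform harmonic approximation on compact sets in $\R^k$, $k\ge3$, SIAM J. Math. Anal. 24 (1993), 216--222.

\bibitem{and17} V. V. Andrievskii, On Chebyshev polynomials in the complex plane, Acta Math. Hungar. 152 (2017), 505--524.

\bibitem{andbla} V. V. Andrievskii and H.-P. Blatt, Discrepancy of Signed Measures and Polynomial Approximation, Springer, New York, 2002.

\bibitem{ava} V. Avanissian, Cellule d'harmonicit\'e et prolongement analytique complexe, Hermann, Paris, 1985.

\bibitem{bbl} T. Bagby, L. Bos, and N. Levenberg, Quantitative approximation theorems for elliptic operators, J. Approx. Theory 85 (1996), 69--87.

\bibitem{baglev} T. Bagby and N. Levenberg, Bernstein theorems for harmonic functions, in: Methods of Approximation Theory in Complex Analysis and Mathematical Physics, Lecture Notes in Math. 1550, Springer, Berlin, 1993, 7--18.

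\bibitem{devsha} R. A. DeVore and R. C. Sharpley, Besov spaces on domains in $\R^d$, Trans. Amer. Math. Soc. 335 (1993), 843--864.

\bibitem{dyn} E. M. Dyn'kin, The pseudoanalytic extension, J. Anal. Math. 60 (1993), 45--70.

\bibitem{dzj} V. K. Dzjadyk, Introduction to the Theory of Uniform Approximation of Functions by Polynomials, Nauka, Moscow, 1977 (in Russian).

\bibitem{hmp} R. Hiptmair, A. Moiola, and I. Perugia, A survey of Trefftz methods for the Helmholtz equation, in: Building Bridges, Lect. Notes Comput. Sci. Eng. 114, Springer, Cham, 2016.

\bibitem{hmps} R. Hiptmair, A. Moiola, I. Perugia, and C. Schwab, Approximation by harmonic polynomials in star-shaped domains and exponential convergence of Trefftz $hp$-dGFEM, ESAIM Math. Model. Numer. Anal. 48 (2014), 727--752.

\bibitem{kli} M. Klimek, Pluripotential Theory, Oxford University Press, 1991.

\bibitem{mel} J. M. Melenk, Operator adapted spectral element methods I: harmonic and generalized harmonic polynomials, Numer. Math. 84 (1999), 35--69.

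\bibitem{moi} A. Moiola, Trefftz-discontinuous Galerkin methods for time-harmonic wave problems, Ph.D. thesis, ETH Z\"urich, 2011.

\bibitem{mhp1} A. Moiola, R. Hiptmair, and I. Perugia, Vekua theory for the Helmholtz operator, Z. Angew. Math. Phys. 62 (2011), 779--807.

\bibitem{mhp2} A. Moiola, R. Hiptmair, and I. Perugia, Plane wave approximation of homogeneous Helmholtz solutions, Z. Angew. Math. Phys. 62 (2011), 809--837.

\bibitem{pom} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, Berlin, 1992.

\bibitem{ran} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{ste} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{sze} G. Szeg\H{o}, On the gradient of solid harmonic polynomials, Trans. Amer. Math. Soc. 47 (1940), 51--65.

\end{thebibliography}

\end{document}
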